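\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,booktabs,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{\textbf{Sharp Numbers of Gaussian Measurements for Nonconvex $l_q$-Analysis with General Frames}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines, to leading order, how many Gaussian measurements guarantee that $l_q$-analysis with $0<q\leq1$ recovers all signals with $s$ nonzero coefficients in a frame of $d$ vectors whose frame bounds have ratio $\kappa$. We first prove a nonasymptotic, stable and robust recovery theorem in which the coefficient of $s\log(d/s)$ is arbitrarily close to an explicit number $\alpha(q,\kappa)$. This number is of order $q\kappa^{q/(2-q)}$, so the exponent of $\kappa$ in the theorem of Lin and Li is halved. Moreover $\alpha(1,1)=2e$, which extends the constant of Donoho and Tanner to all tight frames.

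We then show that $\alpha(q,\kappa)$ cannot be lowered, for any $q$ and any $\kappa$. In particular, we obtain the exact threshold of ordinary $l_q$-minimization as $s\to\infty$ and $d/s\to\infty$. The corresponding constant for the recovery of one fixed signal is also determined.

\smallskip\noindent{\bf Keywords.} Compressed sensing, Frames, $l_q$-analysis, Gaussian matrices, Null space property, Sharp threshold.
\end{abstract}

\section{Introduction}
\subsection{Background}
Compressed sensing asks for the reconstruction of a signal $f\in\mR^n$ from
$$y=Af,$$
where the known matrix $A\in\mR^{m\times n}$ has far fewer rows than columns. Throughout this paper $A$ has independent and identically distributed (i.i.d.) centered Gaussian entries, and the question is how small $m$ can be.

When $f$ has at most $s$ nonzero entries, a standard decoder is
$$\min_{\tilde f\in\mR^n}\|\tilde f\|_q\quad\mbox{subject to}\quad A\tilde f=y.\eqno{(L_q)}$$
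For $q=1$ the leading constants are known. By counting faces of projected cross-polytopes, Donoho and Tanner \cite{DT09} showed that, for large $s$ and $n/m$, the threshold for a fixed signal is $m\sim2s\log(n/m)$, and that $m\sim2es\log(n/m)$ suffices for all $s$ sparse signals at once.

For $0<q<1$, Chartrand and Staneva \cite{CS08} proved that a number of measurements of order $s+qs\log(n/s)$ is sufficient. Foucart et al. \cite{FPRU10} showed that no matrix achieves a better order. Wang et al. \cite{WXT11} found the thresholds in the limit $m/n\to1$, and Stojnic \cite{S13a,S13b} obtained one-sided bounds for proportional dimensions by Gaussian comparison. To our knowledge, the analogues of the constants $2$ and $2e$ have not been determined for any $q\in(0,1)$.

Many signals are sparse only after a redundant transform. Let $D\in\mR^{n\times d}$ be a frame with bounds $0<\mathcal L\leq\mathcal U<\infty$, that is,
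$$\mathcal L\|h\|_2^2\leq\|D^*h\|_2^2\leq\mathcal U\|h\|_2^2\quad\mbox{for all }h\in\mR^n,$$
and put $\kappa=\mathcal U/\mathcal L$. Given $y=Af+z$ with $\|z\|_2\leq\varepsilon$, the $l_q$-analysis decoder is
$$\min_{\tilde f\in\mR^n}\|D^*\tilde f\|_q\quad\mbox{subject to}\quad\|A\tilde f-y\|_2\leq\varepsilon.\eqno{(P_{q,\varepsilon})}$$
Cand\`es et al. \cite{CENR11} treated $q=1$ and tight frames by a restricted isometry property (RIP) adapted to $D$. See \cite{ACP12,F14,ZQZ15} for extensions to $q<1$ or to general frames. For $q=1$, Kabanava and Rauhut \cite{KR15} proved that roughly $2\kappa s\log(ed/s)$ measurements suffice for a fixed signal and roughly $10\kappa s\log(ed/s)$ for all signals. They remarked that it is unclear whether the methods giving $2e$ extend to analysis sparsity. Bounds for $q=1$ and a fixed signal that use finer information on $D$ are given in \cite{GKM21}.

For general $q$ and general frames, the closest result is that of Lin and Li \cite[Theorem 1.1]{LL16}. Using a $q$-RIP adapted to the dual frame, they showed that $(P_{q,0})$ stably recovers all signals, with probability exceeding $1-1/\binom ds$, if
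\begin{equation}\label{LL}
m\geq C_1(q)\kappa^{\frac q{2-q}}s+qC_2(q)\kappa^{\frac{2q}{2-q}}s\log(d/s),
\end{equation}
where $C_1(q)$ and $C_2(q)$ are bounded.

\subsection{Main contribution}
We find the best possible coefficient of $s\log(d/s)$ in (\ref{LL}). Let $I(r)=r-1-\log r$, which decreases from $\infty$ to $0$ on $(0,1]$. With $0^0=1$, put
\begin{equation}\label{consts}
\omega=\Big(\frac{2-2q}{2-q}\Big)^{1-q},\qquad\gamma=\frac{q\,\omega}{2-q},\qquad
\alpha_0=\alpha_0(q,\kappa)=2\gamma^{\frac2{2-q}}\kappa^{\frac q{2-q}}.
\end{equation}
Define $\alpha=\alpha(q,\kappa)$ as the solution in $(\alpha_0,\infty)$ of
\begin{equation}\label{alpha}
\alpha\,I\big((\alpha_0/\alpha)^{2/q-1}\big)=2.
\end{equation}
It exists and is unique because the left side increases from $0$ to $\infty$. We check in Section 2 that
\begin{equation}\label{size}
\frac q2\,\kappa^{\frac q{2-q}}\leq\alpha_0<\alpha\leq\frac{2eq}{2-q}\,\kappa^{\frac q{2-q}}.
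\end{equation}
Write $x_{[s]}$ for a vector obtained from $x$ by keeping $s$ entries of largest magnitude and setting the others to zero. Our first result is the following.

\begin{thm}\label{main}
Let $0<q\leq1$, $0<\zeta\leq1$ and $1\leq s\leq d$. Let $D\in\mR^{n\times d}$ be a frame with bounds $\mathcal L,\mathcal U$, and let $A\in\mR^{m\times n}$ have i.i.d. $\mathcal N(0,\sigma^2)$ entries.
\begin{enumerate}
\item[(i)] Assume that
\begin{equation}\label{m1}
m\geq(1+\zeta)\,\alpha(q,\kappa)\,s\Big(\log\frac ds+\frac8q\log\frac{180}\zeta\Big)+2.
\end{equation}
Then, with probability at least $1-(\frac s{ed})^{\zeta s}$, the following holds for all $f\in\mR^n$. Whenever $y=Af+z$ with $\|z\|_2\leq\varepsilon$, every solution $\hat f$ of $(P_{q,\varepsilon})$ obeys
\begin{equation}\label{error}
\|\hat f-f\|_2\leq\Big(\frac{200}\zeta\Big)^{2/q}\left(\frac{\|D^*f-(D^*f)_{[s]}\|_q}{\sqrt{\mathcal U}\,s^{1/q-1/2}}+\frac{\varepsilon}{\sigma\sqrt m}\right).
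\end{equation}
\item[(ii)] For one fixed $f$, the same conclusion holds with probability at least $1-(\frac s{ed})^{\zeta^2s/C_0}$, where $C_0=2304$, if
\begin{equation}\label{m2}
m\geq(1+\zeta)\,\alpha_0(q,\kappa)\,s\Big(\log\frac ds+\frac{8C_0}{q\zeta^2}\log\frac{180}\zeta\Big)+2.
\end{equation}
\end{enumerate}
\end{thm}

\begin{rem}
\begin{enumerate}
\item Take $\zeta=1$. By (\ref{size}), recovery holds with probability exceeding $1-1/\binom ds$ as soon as
$$m\geq\kappa^{\frac q{2-q}}s\,\big(454+11\,q\log(d/s)\big).$$
Thus the exponent $2q/(2-q)$ in (\ref{LL}) is halved. In addition, the constant in (\ref{error}) does not depend on $\kappa$.
\item We have $\alpha_0(1,\kappa)=2\kappa$, which is the constant of \cite{KR15} for a fixed signal. For uniform recovery, the constant $10\kappa$ of \cite{KR15} is replaced by $\alpha(1,\kappa)\leq2e\kappa$. In particular $\alpha(1,1)=2e$, so the constant of \cite{DT09} is valid for every tight frame.
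\item By (\ref{alpha}), $\alpha/\alpha_0\to1$ as $\kappa\to\infty$ with $q$ fixed.
\end{enumerate}
\end{rem}

The proof does not go through an RIP condition. It uses the following variant of the robust null space property \cite{F14} and the robust width property \cite{CM14}.

\begin{definition}[$(D,q)$-alternative]
Let $T\subset\{1,\dots,d\}$ with $|T|=s$, and let $\eta>0$. A matrix $A$ satisfies the $(D,q)$-alternative at $T$ with constant $\eta$ if every $h\in\mR^n$ satisfies
\begin{equation}\label{altA}
\|h\|_2^q\leq90\,\eta^{-2}\|Ah\|_2^q,
\end{equation}
or satisfies both of the inequalities
\begin{equation}\label{altB}
\|D_T^*h\|_q^q\leq\frac{\|D_{T^c}^*h\|_q^q}{1+\eta},\qquad
\|h\|_2^q\leq\frac{3\,\|D_{T^c}^*h\|_q^q}{\eta(1+\eta)\,\mathcal U^{q/2}s^{1-q/2}}.
\end{equation}
\end{definition}

In Section 2 we verify this property for Gaussian matrices. We group the coefficients of $h$ by magnitude and orthogonalize the corresponding frame vectors group by group. This turns $Ah$ into the endpoint of a walk on a tree with independent Gaussian steps. We then bound exponential moments from the leaves to the root, with a different exponent at each level. Recursions of this kind are familiar from the generalized random energy model of Derrida \cite{D85}. The sharp constant comes from running the recursion on the functions $\exp(-a\|\cdot\|_2^q)$, with $a$ matched to the magnitude of the group.

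\subsection{Optimality of the constants}
Our second contribution is a converse. Let $D_\kappa$ be the $d\times d$ diagonal matrix whose first $\lfloor d/2\rfloor$ diagonal entries equal $\sqrt\kappa$ and whose other diagonal entries equal $1$. It is a frame with bounds $1$ and $\kappa$.

\begin{thm}\label{converse}
Fix $0<q\leq1$, $\kappa\geq1$ and $c>0$. Let $D=D_\kappa$, and let $A\in\mR^{m\times d}$ have i.i.d. $\mathcal N(0,\sigma^2)$ entries, where
$$s\to\infty,\qquad d/s\to\infty,\qquad m\leq cs\log(d/s).$$
\begin{enumerate}
\item[(i)] If $c<\alpha(q,\kappa)$, then with probability tending to one there is an $f$ such that $D^*f$ is $s$ sparse and $f$ is not a solution of $(P_{q,0})$ with $y=Af$.
\item[(ii)] If $c<\alpha_0(q,\kappa)$, then with probability tending to one the indicator vector of $\{1,\dots,s\}$ is such an $f$.
\end{enumerate}
\end{thm}

\begin{rem}\label{remconv}
\begin{enumerate}
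\item Since $D_1$ is the identity, Theorems \ref{main} and \ref{converse} show that, in this regime, uniform recovery by $(L_q)$ has a sharp threshold at $m\sim\alpha(q,1)s\log(n/s)$.
\item A term of order $\kappa^{q/(2-q)}s$ is also needed, uniformly in $q$. If $d\geq\max\{2s,4m\}$ and $m<\kappa^{q/(2-q)}s/128$, then the vector in (ii) fails to be a solution with probability at least $1-2e^{-m/100}$.
\end{enumerate}
\end{rem}

The proofs are in Section 3. We find $s$ columns of $A$ whose sum is unusually short, and then represent this sum greedily by other columns. Both steps adapt ideas from sparse regression codes, namely the second moment method of \cite{VJT14} and the successive encoder of \cite{VST14}. In the first step we combine the second moment with concentration, a device due to Frieze \cite{Fr90}.

\subsection{Notation}
Logarithms are natural, $[d]=\{1,\dots,d\}$, and $\|x\|_q=(\sum_i|x_i|^q)^{1/q}$. For $T\subset[d]$, the symbols $T^c$, $\one_T$ and $x_T$ stand for the complement, the indicator vector and the restriction of $x$ to $T$. We write $D^*$ for the transpose and $D_T^*h$ for $(D^*h)_T$. The canonical dual frame $D^\dag=(DD^*)^{-1}D$ satisfies $D^\dag D^*h=h$ and has operator norm at most $\mathcal L^{-1/2}$. The columns of $D$ and $D^\dag$ are $d_i$ and $d_i^\dag$.

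\section{Recovery above the threshold}
This section contains the proof of Theorem \ref{main}. We start with some elementary facts. For $u,v\in\mR^N$,
$$\|u\|_q^q\leq N^{1-q/2}\|u\|_2^q,\quad\|u+v\|_q^q\leq\|u\|_q^q+\|v\|_q^q,\quad\|u+v\|_2^q\leq\|u\|_2^q+\|v\|_2^q.$$
Differentiation gives
\begin{equation}\label{sup}
\frac q2\sup_{0<t\leq1}t^{1-q}(2-t)=\gamma,\qquad\sup_{t>0}t^{2/q-2}(1-t)=\frac q{2-q}\,\omega^{2/q},
\end{equation}
both suprema being reached at $t=(2-2q)/(2-q)$ (as $t\to0$ if $q=1$). The choice $t=1$ shows that $\gamma\geq q/2$. With $p=2/q-1\geq1$ we have $(2/q)^{2/(2-q)}=(2/q)(1+p)^{1/p}\leq4/q$. Hence
\begin{equation}\label{gam}
\omega\geq1/2,\qquad\gamma^{2/(2-q)}\geq q/4.
\end{equation}
The function $t\mapsto I(e^{-t})$ is convex and vanishes at $0$, and $I(r)=\sum_{k\geq2}(1-r)^k/k$. Therefore
\begin{equation}\label{Iconv}
I(r^t)\geq tI(r)\geq t(1-r)^2/2\qquad(0<r\leq1,\ t\geq1).
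\end{equation}

The lower bound in (\ref{size}) follows from (\ref{gam}). For the upper bound put $a=2e\kappa^{1/p}/p$. Since $\gamma\leq1/p\leq1$, we have $a\geq e\alpha_0$. Thus $aI((\alpha_0/a)^p)\geq apI(1/e)\geq2$, which gives $\alpha\leq a$. Finally, (\ref{consts}) can be rewritten as
\begin{equation}\label{ident}
\gamma\kappa^{q/2}(2/c)^{1-q/2}=(\alpha_0/c)^{1-q/2}\qquad(c>0).
\end{equation}

\subsection{Recovery under the $(D,q)$-alternative}
\begin{thm}\label{det}
Let $y=Af+z$ with $\|z\|_2\leq\varepsilon$, and let $T$ index $s$ entries of $D^*f$ of largest magnitude. If $A$ satisfies the $(D,q)$-alternative at $T$ with constant $\eta$, then every solution $\hat f$ of $(P_{q,\varepsilon})$ obeys
$$\|\hat f-f\|_2\leq\Big(\frac6{\eta^2}\Big)^{1/q}\frac{\|D_{T^c}^*f\|_q}{\sqrt{\mathcal U}\,s^{1/q-1/2}}+2\Big(\frac{90}{\eta^2}\Big)^{1/q}\varepsilon.$$
\end{thm}
\begin{proof}
Let $h=\hat f-f$. Then $\|Ah\|_2\leq2\varepsilon$, which settles the case (\ref{altA}). From $\|D^*\hat f\|_q\leq\|D^*f\|_q$ and the triangle inequality we get the usual cone constraint
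$$\|D_{T^c}^*h\|_q^q\leq\|D_T^*h\|_q^q+2\|D_{T^c}^*f\|_q^q.$$
In the case (\ref{altB}), the first inequality there now yields $\|D_{T^c}^*h\|_q^q\leq2(1+\eta)\eta^{-1}\|D_{T^c}^*f\|_q^q$. It remains to insert this in the second one.
\end{proof}

\subsection{Gaussian measurements implying the $(D,q)$-alternative}
For $S\subset[d]$ let
$$V_S=\operatorname{span}\{d_i,\,d_i^\dag:\ i\in S\},\qquad\dim V_S\leq2|S|.$$
The next result is the core of the paper.

\begin{thm}\label{core}
Let $0<\eta\leq1/12$ and $M=m-2\geq1$, and let $A$ have i.i.d. $\mathcal N(0,1/M)$ entries. Let
$$\Lambda=\frac8q\log\frac{15}\eta,\qquad\lambda\geq\log(d/s)+\Lambda,\qquad\mu=\sqrt{2\lambda/M},$$
and let $R>0$ satisfy
\begin{equation}\label{hyp}
(1+\eta)^3\gamma\kappa^{q/2}(\mu^2s)^{1-q/2}\leq R^q,\qquad e^{-5/2}\leq(1+\eta)R^q\leq1.
\end{equation}
Denote by $\mathcal G$ the event that
$$\|Au\|_2\leq\big(2+3\mu\sqrt{|S|}\big)\|u\|_2\quad\mbox{for all }S\subset[d]\mbox{ with }|S|\geq s\mbox{ and all }u\in V_S.$$
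Then, for each $T$ with $|T|=s$, the probability that $\mathcal G$ occurs and the $(D,q)$-alternative at $T$ with constant $\eta$ fails is at most
$$\exp\Big((\Lambda-2)s-\frac M2I(R^2)\Big).$$
\end{thm}

Its proof occupies Subsection 2.4. To handle $\mathcal G$ we use the standard bounds \cite[Theorem II.13]{DS01} on the extreme singular values of an $m\times k$ matrix $G$ with i.i.d. $\mathcal N(0,1)$ entries. For $t>0$,
\begin{equation}\label{DS}
\begin{aligned}
\mP\big(s_{\max}(G)>\sqrt k+\sqrt m+t\big)&\leq e^{-t^2/2},\\
\mP\big(s_{\min}(G)<\sqrt k-\sqrt m-t\big)&\leq e^{-t^2/2}\qquad(k\geq m).
\end{aligned}
\end{equation}

\begin{lemma}\label{good}
In the setting of Theorem \ref{core}, $\mP(\mathcal G^c)\leq2e^{-2s\lambda}$.
\end{lemma}
\begin{proof}
Let $|S|=k\geq s$. By (\ref{DS}), outside an event of probability $e^{-3k\lambda}$ the norm of $A$ on $V_S$ is at most
$$(\sqrt m+\sqrt{2k}+\sqrt{6k\lambda})/\sqrt M\leq2+3\mu\sqrt k.$$
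There are at most $(ed/s)^k\leq e^{k\lambda}$ such sets, and $\sum_{k\geq s}e^{-2k\lambda}\leq2e^{-2s\lambda}$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $\eta=\zeta/12$ and $M=m-2$, so that $\Lambda=\frac8q\log(180/\zeta)>40$. In both parts $M\geq\alpha_0\Lambda>20$. Divide $A$, $y$ and $\varepsilon$ by $\sigma\sqrt M$. Since $2\sqrt{m/M}\leq3$ and $3\cdot90\cdot12^2\leq200^2$, Theorem \ref{det} gives (\ref{error}) whenever the rescaled matrix satisfies the alternative at the relevant set $T$. We shall also use
\begin{equation}\label{slack}
(1+\eta)^4\leq e^{\zeta/3}\leq(1+\zeta)^{1/2}\leq(1+\zeta)^{1-q/2}.
\end{equation}

(i) Let $r_*=(\alpha_0/\alpha)^{2/q-1}$, so that $I(r_*)=2/\alpha$. Choose
$$\lambda=\frac M{(1+\zeta)\alpha s},\qquad R^q=\frac{r_*^{q/2}}{1+\eta}.$$
Then (\ref{m1}) says that $\lambda\geq\log(d/s)+\Lambda$. As $\mu^2s=2/((1+\zeta)\alpha)$, the first condition in (\ref{hyp}) follows from (\ref{ident}) and (\ref{slack}). The second holds because $0\leq-\log r_*\leq1+2/\alpha\leq1+4/q$. Moreover,
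$$\frac M2I(R^2)\geq\frac M2I(r_*)=(1+\zeta)s\lambda.$$
By Theorem \ref{core} and Lemma \ref{good}, the alternative fails at some $T$ with probability at most
$$\Big(\frac{ed}s\Big)^se^{(\Lambda-2)s-(1+\zeta)s\lambda}+2e^{-2s\lambda}\leq e^{-s-\zeta s\lambda}+2e^{-2s\lambda}\leq e^{-\zeta s\lambda}\leq\Big(\frac s{ed}\Big)^{\zeta s}.$$

(ii) Now only one set $T$ is involved. Choose $\lambda=M/((1+\zeta)\alpha_0s)$ and $R^q=1/(1+\eta)$. Again (\ref{hyp}) follows from (\ref{ident}) and (\ref{slack}), while (\ref{m2}) says that $\lambda\geq\log(d/s)+16\Lambda/\eta^2$. Since $(1+\eta)^{-2}\leq1-\eta$, (\ref{Iconv}) gives $I(R^2)\geq\eta^2/(2q)$. By (\ref{size}), $M\geq qs\lambda/2$. So the failure probability is at most
$$e^{(\Lambda-2)s-\eta^2s\lambda/8}+2e^{-2s\lambda}\leq e^{-\eta^2s\lambda/16}\leq\Big(\frac s{ed}\Big)^{\zeta^2s/2304}.$$
This proves the theorem.\qed

\subsection{Proof of Theorem \ref{core}}
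The alternative is unchanged when $D$ is multiplied by a positive number, so we assume $\mathcal L=1$ and $\mathcal U=\kappa$. Fix $T$ and set
$$r=R^2,\qquad Q=(1+\eta)\kappa^{q/2}s^{1-q/2},\qquad\delta=(\eta/15)^{3/q}.$$
For $j\geq1$ define weights, exponents and magnitudes by
$$w_j=(1+\eta)^{1-j},\qquad a_j=\frac{M(1-r)}{qR^qw_j},\qquad\tau_j=\mu\Big(\frac M{q\omega a_j}\Big)^{1/q}.$$
The $a_j$ increase, and
\begin{equation}\label{rel}
\tau_j^q=w_j\tau_1^q,\qquad\frac{2\lambda}{(2-q)a_j}=\gamma\mu^{2-q}\tau_j^q,\qquad\sum_{i\geq j}w_i=\frac{1+\eta}\eta\,w_j.
\end{equation}
By (\ref{hyp}), $r\leq(1+\eta)^{-2}\leq1-\eta$. Hence (\ref{hyp}) and (\ref{gam}) give
\begin{equation}\label{bounds}
\Big(\frac{\tau_1}\mu\Big)^q=\frac{R^q}{\omega(1-r)}\leq\frac2\eta,\qquad\mu^2s\leq\frac4q.
\end{equation}
Also $\Lambda=2\log(1/\delta)+\frac2q\log(15/\eta)$ and $(15/\eta)^2\geq9e^4/\eta$, so that
\begin{equation}\label{Lam}
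\Lambda\geq2\log(3/\delta)+4+\log(1/\eta).
\end{equation}

We need two Gaussian estimates. The first controls one step of the walk.

\begin{lemma}[One Gaussian step]\label{step}
For fixed $y\in\mR^m$, $v\in\mR^n$ and $j\geq1$,
$$\mE\exp\big(-a_j\|y+Av\|_2^q\big)\leq\exp\Big(-a_j\|y\|_2^q+\frac{q\lambda}{2-q}\,\frac{\|v\|_2^2}{\tau_j^2}\Big).$$
\end{lemma}
\begin{proof}
Let $a=a_j$ and $\phi(y)=\exp(-a\|y\|_2^q)$. For $\rho=\|y\|_2>0$ put $t=M/(aq\rho^q)$. Since $m+q-2\geq M$,
$$\frac{\Delta\phi(y)}{\phi(y)}=a^2q^2\rho^{2q-2}-aq(m+q-2)\rho^{q-2}\leq M^2\Big(\frac{aq}M\Big)^{2/q}t^{2/q-2}(1-t).$$
By (\ref{sup}), the right side is at most
$$K=\frac q{2-q}M^2\Big(\frac{aq\omega}M\Big)^{2/q}=\frac q{2-q}\,\frac{2M\lambda}{\tau_j^2}.$$
Near the origin, $\|\nabla\phi\|_2=O(\rho^{q-1})$ and $|\Delta\phi|=O(\rho^{q-2})$. As $m\geq3$, the pointwise Laplacian is integrable and equals the distributional one. Thus, for a standard Gaussian vector $g$, the function $\psi(b)=\mE\phi(y+\sqrt b\,g)$ is continuous on $[0,\infty)$ and satisfies
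$$\psi'(b)=\tfrac12\mE\Delta\phi(y+\sqrt b\,g)\leq\tfrac12K\psi(b)\qquad(b>0).$$
Therefore $\psi(b)\leq e^{Kb/2}\phi(y)$. Take $b=\|v\|_2^2/M$.
\end{proof}

The second estimate concerns the starting point of the walk.

\begin{lemma}[The initial step]\label{head}
For a fixed unit vector $v$,
$$\mE\exp\big(-a_1\|Av\|_2^q\big)\leq\exp\Big(-a_1R^q-\frac M2I(r)\Big).$$
\end{lemma}
\begin{proof}
From $t^q-1\geq q\log t$ we get $e^{-a_1(\rho^q-R^q)}\leq(R/\rho)^{M(1-r)}$ for $\rho>0$. Put $b=M/2$. The variable $M\|Av\|_2^2$ is chi-squared with $2b+2$ degrees of freedom, so
$$\mE\big(R/\|Av\|_2\big)^{M(1-r)}=(rb)^{b(1-r)}\,\frac{\Gamma(rb+1)}{\Gamma(b+1)}.$$
Convexity of $\log\Gamma$ gives $(\log\Gamma)'(t+1)\geq\log t$, so $\Gamma(t+1)(e/t)^t$ is nondecreasing for $t>0$. The last display is therefore at most
$$(rb)^{b(1-r)}(rb/e)^{rb}(e/b)^b=r^be^{b(1-r)}=e^{-bI(r)},$$
as required.
\end{proof}

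We now build the tree. Given disjoint, possibly empty, subsets $T_0,\dots,T_J$ of $T^c$, write
$$n_j=|T_j|,\quad S_j=T\cup T_0\cup\dots\cup T_j,\quad F_0=V_{S_0},\quad F_j=V_{S_j}\cap V_{S_{j-1}}^\perp\ \ (j\geq1).$$
The spaces $F_j$ are mutually orthogonal, with $\dim F_0\leq2(s+n_0)$ and $\dim F_j\leq2n_j$ for $j\geq1$. In each subspace $F$ that arises in this way, fix an orthonormal basis and a $\delta$-net of the unit sphere consisting of at most $(3/\delta)^{\dim F}$ unit vectors.

A \emph{path of length $J$} is a sequence $\pi=(T_j,v_j)_{j=0}^J$ with the following properties. The sets $T_j$ are as above, and $v_0$ belongs to the net of $F_0$. For $j\geq1$, the vector $v_j$ lies in $F_j$ and its coordinates in the chosen basis are integer multiples of $\delta\tau_j/\sqrt2$. There are countably many paths. Put
$$\ell_0=\lambda n_0+2s\log(3/\delta)+\eta s,\qquad\ell_j=(\lambda-1)n_j+\frac{\|v_j\|_2^2}{\tau_j^2}+\eta s\quad(j\geq1).$$
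We have $\sum_{k\in\mathbb Z}e^{-k^2\delta^2/2}\leq1+\sqrt{2\pi}/\delta\leq3/\delta$. So for each $j\geq0$, with the earlier terms of the path fixed, (\ref{Lam}) implies
\begin{equation}\label{kraft}
\sum_{(T_j,v_j)}e^{-\ell_j}\leq e^{-\eta s}\big(1+(3/\delta)^2e^{1-\lambda}\big)^d\leq e^{-\eta s}(1+\eta s/d)^d\leq1.
\end{equation}
Define the cost of a path by
$$\Phi(\pi)=\Big\|A\sum_{j=0}^Jv_j\Big\|_2^q+\frac{\ell_0}{a_1}+\sum_{j=1}^J\frac{c_j}{a_j},\qquad c_j=\ell_j+\frac{q\lambda}{2-q}\,\frac{\|v_j\|_2^2}{\tau_j^2},$$
and let $\Phi_J$ be its infimum over all paths of length $J$.

\begin{lemma}[Bounding the cheapest path]\label{tree}
For every $J$,
$$\mE e^{-a_1\Phi_J}\leq\exp\Big(-a_1R^q-\frac M2I(r)\Big).$$
\end{lemma}
\begin{proof}
For a path $\pi_k$ of length $k\leq J$ and $y\in\mR^m$, let
$$Z(\pi_k,y)=\inf\Big\{\Big\|y+A\sum_{j>k}v_j\Big\|_2^q+\sum_{j>k}\frac{c_j}{a_j}\Big\},$$
where the infimum runs over the extensions of $\pi_k$ to length $J$. All the vectors $v_j$ with $j>k$ are orthogonal to $V_{S_k}$, whereas $v_k\in V_{S_k}$. Hence the random function $Z(\pi_k,\cdot)$ is independent of $Av_k$. We claim that
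\begin{equation}\label{induct}
\mE e^{-aZ(\pi_k,y)}\leq e^{-a\|y\|_2^q}\qquad\mbox{for all }y\in\mR^m\mbox{ and }0<a\leq a_{k+1}.
\end{equation}
This is trivial for $k=J$. Suppose that it holds for some $k\geq1$. We have
$$Z(\pi_{k-1},y)=\inf_{(T_k,v_k)}\big\{c_k/a_k+Z(\pi_k,y+Av_k)\big\}.$$
Bound the resulting supremum of exponentials by their sum, condition on $Av_k$ in each term, and use (\ref{induct}) with $a=a_k$. Together with Lemma \ref{step} and (\ref{kraft}), this gives
$$\mE e^{-a_kZ(\pi_{k-1},y)}\leq\sum_{(T_k,v_k)}e^{-c_k}\,\mE e^{-a_k\|y+Av_k\|_2^q}\leq e^{-a_k\|y\|_2^q}.$$
Jensen's inequality for the concave function $t^{a/a_k}$ extends this to $0<a\leq a_k$, and the claim follows by induction. The same argument at the root yields
$$\mE e^{-a_1\Phi_J}\leq\sum_{(T_0,v_0)}e^{-\ell_0}\,\mE e^{-a_1\|Av_0\|_2^q}.$$
Now apply Lemma \ref{head} and (\ref{kraft}).
\end{proof}

The next two lemmas are deterministic. They turn a vector that violates the alternative into a cheap path.

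\begin{lemma}[Orthogonal decomposition]\label{decomp}
Suppose that $h$ violates (\ref{altB}). After multiplying $h$ by a positive number, one can find, for every sufficiently large $J$, sets $T_0,\dots,T_J$ and vectors $u_j\in F_j$ such that $h=\sum_ju_j$, $\|u_0\|_2=1$, $\|h\|_2^q\leq3/\eta$, and
\begin{gather}
\sum_{i\geq j}\|u_i\|_2^2\leq\sum_{i\geq j}\tau_i^2n_i\qquad(1\leq j\leq J),\label{tails}\\
\frac{2\lambda}{2-q}\Big(\frac{n_0}{a_1}+\sum_{j\geq1}\frac{n_j}{a_j}\Big)\leq\frac{R^q}{1+\eta},\qquad
\mu^2\Big(n_0+\sum_{j\geq1}w_jn_j\Big)\leq\frac2q.\label{budget}
\end{gather}
\end{lemma}
\begin{proof}
Clearly $h\neq0$. Let $x=D^*h$. If $x_{T^c}=0$, then $h=D^\dag x\in V_T$. In this case we normalize $h$ and take all $T_j$ empty.

Otherwise, scale $h$ so that $\|x_{T^c}\|_q^q=Q$, and set
$$T_0=\{i\in T^c:|x_i|>\tau_1\},\qquad T_j=\{i\in T^c:\tau_{j+1}<|x_i|\leq\tau_j\}\quad(j\geq1).$$
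For large $J$ the support of $x$ lies in $S_J$, so $h\in V_{S_J}$. Let $u_j$ be the orthogonal projection of $h$ onto $F_j$. The left side of (\ref{tails}) is the squared distance from $h=\sum_ix_id_i^\dag$ to $V_{S_{j-1}}$. It is therefore at most
$$\Big\|\sum_{i\notin S_{j-1}}x_id_i^\dag\Big\|_2^2\leq\sum_{i\notin S_{j-1}}x_i^2,$$
and (\ref{tails}) follows.

By the choice of the sets, $\tau_1^qn_0+\sum_{j\geq1}\tau_j^qn_j\leq(1+\eta)Q$. Multiplying by $\gamma\mu^{2-q}$ and using (\ref{rel}) and (\ref{hyp}), we get the first inequality in (\ref{budget}). The second follows from it on multiplying by $(2-q)a_1/M$. In particular,
$$\|h-u_0\|_2^2\leq\tau_1^2\sum_{j\geq1}w_jn_j\leq\frac2q\Big(\frac{\tau_1}\mu\Big)^2.$$
Since $t^{1/t}\leq e^{1/e}<1.45$ for $t>0$, (\ref{bounds}) gives
\begin{equation}\label{hnorm}
\|h\|_2^q\leq\|u_0\|_2^q+\frac{2.9}\eta\leq\frac3\eta\max\{1,\|u_0\|_2^q\}.
\end{equation}

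The space $F_0$ contains $d_i$ for $i\in T$, so $x_T=D_T^*u_0$. If $\|u_0\|_2\leq1$, then
$$\|x_T\|_q^q\leq s^{1-q/2}\kappa^{q/2}=Q/(1+\eta).$$
Together with (\ref{hnorm}) this is (\ref{altB}), contrary to the assumption. Hence $\|u_0\|_2>1$. Divide $h$ and all the $u_j$ by $\|u_0\|_2$, keeping the sets $T_j$. This preserves (\ref{tails}) and (\ref{budget}), and (\ref{hnorm}) becomes $\|h\|_2^q\leq3/\eta$.
\end{proof}

\begin{lemma}[Rounding to a path]\label{round}
Let $h$ and $J$ be as in the conclusion of Lemma \ref{decomp}. On the event $\mathcal G$,
$$\Phi_J\leq\|Ah\|_2^q-\frac\eta{30}+R^q+\frac{(\Lambda-2)s}{a_1}.$$
\end{lemma}
\begin{proof}
Choose $v_0$ in the net with $\|u_0-v_0\|_2\leq\delta$. For $j\geq1$, obtain $v_j$ by rounding the coordinates of $u_j$ toward zero. Let $k_j=|S_j|$. Then
$$\|v_j\|_2\leq\|u_j\|_2,\qquad\|u_j-v_j\|_2\leq\delta\tau_j\sqrt{n_j}\leq\delta\tau_1w_j\sqrt{k_j}\qquad(j\geq1).$$
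By (\ref{rel}), (\ref{bounds}) and (\ref{budget}),
$$\mu^2k_0\leq\frac6q,\qquad\mu^2\sum_{j\geq1}w_jk_j\leq\frac{1+\eta}\eta\,\mu^2\Big(s+n_0+\sum_{j\geq1}w_jn_j\Big)\leq\frac{1+\eta}\eta\cdot\frac6q.$$
Using $\mathcal G$ and the inequality $t(2+3t)\leq1+4t^2$, we obtain
\begin{align*}
\Big\|A\Big(h-\sum_jv_j\Big)\Big\|_2&\leq\delta\big(2+3\sqrt{6/q}\big)+\delta\,\frac{\tau_1}\mu\sum_{j\geq1}w_j(1+4\mu^2k_j)\\
&\leq\frac{10\delta}q+\frac{28\delta}{\eta q}\Big(\frac2\eta\Big)^{1/q}\leq\frac{38\delta}{\eta q}\Big(\frac2\eta\Big)^{1/q}.
\end{align*}
The $q$-th power of the last expression is at most $76e^{1/e}\delta^q/\eta^2\leq\eta/30$. Thus
\begin{equation}\label{r1}
\Big\|A\sum_jv_j\Big\|_2^q\leq\|Ah\|_2^q+\frac\eta{30}.
\end{equation}

The numbers $1/(a_j\tau_j^2)$ are proportional to $w_j^{1-2/q}$, so they increase with $j$. Summation by parts and (\ref{tails}) give
$$\sum_{j\geq1}\frac{\|v_j\|_2^2}{a_j\tau_j^2}\leq\sum_{j\geq1}\frac{\|u_j\|_2^2}{a_j\tau_j^2}\leq\sum_{j\geq1}\frac{n_j}{a_j}.$$
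Since $\lambda+q\lambda/(2-q)=2\lambda/(2-q)$, it follows from (\ref{rel}), (\ref{budget}) and (\ref{Lam}) that
\begin{align}
\frac{\ell_0}{a_1}+\sum_{j\geq1}\frac{c_j}{a_j}&\leq\frac{2\lambda}{2-q}\Big(\frac{n_0}{a_1}+\sum_{j\geq1}\frac{n_j}{a_j}\Big)+\frac{(2\log(3/\delta)+1+2\eta)s}{a_1}\nonumber\\
&\leq\frac{R^q}{1+\eta}+\frac{(\Lambda-2)s}{a_1}.\label{r2}
\end{align}
By (\ref{hyp}), $R^q-R^q/(1+\eta)\geq\eta e^{-5/2}(12/13)^2\geq\eta/15$. Adding (\ref{r1}) and (\ref{r2}) proves the lemma.
\end{proof}

Theorem \ref{core} now follows. Suppose that $\mathcal G$ occurs and that some $h$ violates both (\ref{altA}) and (\ref{altB}). These conditions are homogeneous, so we may scale $h$ as in Lemma \ref{decomp}. Then
$$\|Ah\|_2^q<\eta^2\|h\|_2^q/90\leq\eta/30.$$
By Lemma \ref{round}, the event $\{a_1\Phi_J\leq a_1R^q+(\Lambda-2)s\}$ occurs for all large $J$. By Lemma \ref{tree} and Markov's inequality, each of these events has probability at most $\exp((\Lambda-2)s-\frac M2I(r))$. By Fatou's lemma, so does their lower limit.\qed

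\section{Failure below the threshold}
This section contains the proof of Theorem \ref{converse}. Deleting rows of $A$ only enlarges the feasible set, and the variance plays no role in $(P_{q,0})$. We therefore assume that $m=\lfloor cs\log(d/s)\rfloor$ and that the entries of $A$ are $\mathcal N(0,1/m)$. From now on,
$$\lambda=\log(d/s),\qquad\mu=\sqrt{2\lambda/m}.$$
In the limit under consideration,
$$\lambda\to\infty,\quad\mu\to0,\quad\mu^2s\to2/c,\quad s=o(m),\quad m=o(d),\quad\log(d/m)\sim\lambda.$$

\subsection{Short sums and cheap representations}
\begin{lemma}[A short sum of columns]\label{short}
Fix $r\in(0,1)$ with $I(r)<2/c$. With probability tending to one, there is a set $T$ of $s$ indices among the first $\lfloor d/2\rfloor$ such that $\|A\one_T\|_2^2\leq rs$.
\end{lemma}

\begin{lemma}[Greedy representation]\label{greedy}
Fix $\theta>1$, and let $y\in\mR^m$ be independent of the last $\lceil d/2\rceil$ columns of $A$. With probability tending to one, there is a vector $g$ supported on the last $\lceil d/2\rceil$ indices such that
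$$Ag=y,\qquad\|g\|_q^q\leq\frac{\theta\,\|y\|_2^q}{\gamma\mu^{2-q}}.$$
\end{lemma}

Both lemmas are proved in Subsection 3.3.

\subsection{Proof of Theorem \ref{converse}}
Let $T$ be a set of $s$ indices among the first $\lfloor d/2\rfloor$, chosen as a function of the first $\lfloor d/2\rfloor$ columns. Suppose that $\|A\one_T\|_2^2\leq rs$ with probability tending to one, for some fixed $r>0$. Let $f=\one_T$, and apply Lemma \ref{greedy} to $y=Af$. With probability tending to one, $g$ is feasible and, by (\ref{ident}),
\begin{equation}\label{ratio}
\frac{\|D^*g\|_q^q}{\|D^*f\|_q^q}=\frac{\|g\|_q^q}{\kappa^{q/2}s}\leq\frac{\theta r^{q/2}}{\gamma\kappa^{q/2}(\mu^2s)^{1-q/2}}\longrightarrow\theta r^{q/2}\Big(\frac c{\alpha_0}\Big)^{1-q/2}.
\end{equation}
It suffices to make this limit smaller than $1$.

In case (i), take $r=(\alpha_0/\alpha)^{2/q-1}$. Then $I(r)=2/\alpha<2/c$, so Lemma \ref{short} supplies $T$. The limit in (\ref{ratio}) equals $\theta(c/\alpha)^{1-q/2}$, which is less than $1$ for $\theta$ close to $1$. In case (ii), take $T=[s]$. Any $r>1$ is admissible by the law of large numbers, and we choose $r$ and $\theta$ close to $1$.\qed

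\medskip
The second assertion of Remark \ref{remconv} needs only least squares. Let $m,s,d$ be as stated there, keep the variance $1/m$, and let $B$ consist of the last $2m$ columns. By (\ref{DS}), with probability at least $1-2e^{-m/100}$ we have $s_{\min}(B)\geq1/4$ and $\|A\one_{[s]}\|_2\leq2\sqrt s$. The solution of $Bg=A\one_{[s]}$ with least Euclidean norm then satisfies
$$\|g\|_q^q\leq(2m)^{1-q/2}(8\sqrt s)^q\leq(128m)^{1-q/2}s^{q/2}<\kappa^{q/2}s.$$

\subsection{Proofs of Lemmas \ref{short} and \ref{greedy}}
\begin{proof}[Proof of Lemma \ref{short}]
Take $s$ disjoint groups of $N=\lfloor d/(2s)\rfloor$ indices among the first $\lfloor d/2\rfloor$. Let $\mathcal T$ be the family of the $N^s$ sets consisting of one index from each group. Let $X$ count the $T\in\mathcal T$ with $\|A\one_T\|_2^2\leq rs$. Put $W=N\exp(-mI(r)/(2s))$, which tends to infinity because $cI(r)<2$. By Cram\'er's theorem, $\mP(\chi_m^2\leq rm)=\exp(-mI(r)/2+o(m))$. Thus $\mE X=W^se^{o(m)}$.

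Suppose that $T,T'\in\mathcal T$ share $\vartheta s$ indices. The corresponding coordinates of $Y=A\one_T/\sqrt s$ and $Y'=A\one_{T'}/\sqrt s$ have correlation $\vartheta$. For $a>0$, Markov's inequality applied to $\exp(-\frac{ma}2(\|Y\|_2^2+\|Y'\|_2^2))$ gives
$$\mP\big(\|Y\|_2^2\leq r,\ \|Y'\|_2^2\leq r\big)\leq e^{-mH/2},$$
where
$$H=\log\big(1+a(1+\vartheta)\big)+\log\big(1+a(1-\vartheta)\big)-2ar.$$
Put $b=1-r$ and $\nu=2\vartheta/(1+\vartheta)$, and choose $a=b/(r(1+\vartheta))$. Then
\begin{align*}
H&=-2\log(1-b)+\log(1-\nu b)-(2-\nu)b\\
&=\sum_{k\geq2}(2-\nu^k)\frac{b^k}k\geq(2-\vartheta)I(r),
\end{align*}
since $\nu^k\leq\nu^2\leq\vartheta$ for $k\geq2$. At most $\binom skN^{2s-k}$ ordered pairs share exactly $k$ indices. Hence, once $W\geq1$,
$$\mE X^2\leq\sum_{k=0}^s\binom skW^{2s-k}\leq2^sW^{2s}.$$
As $s=o(m)$, we get $\mP(X>0)\geq(\mE X)^2/\mE X^2\geq e^{-o(m)}$.

The variable $F=\min_{T\in\mathcal T}\|A\one_T\|_2/\sqrt s$ is a $1$-Lipschitz function of $A$ in the Frobenius norm. Gaussian concentration gives $\mP(|F-\mE F|\geq t)\leq2e^{-mt^2/2}$. Since $\mP(F\leq\sqrt r)\geq e^{-o(m)}$, we must have $\mE F\leq\sqrt r+o(1)$. Therefore $F\leq\sqrt r+o(1)$ with probability tending to one. Applying this conclusion to a slightly smaller value of $r$ proves the lemma.
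\end{proof}

\begin{proof}[Proof of Lemma \ref{greedy}]
By conditioning, scaling and rotation invariance, we may take $y$ to be a fixed unit vector. By (\ref{sup}), we can fix $t\in(0,1]$ such that
$$\gamma_t:=\frac q2\,t^{1-q}(2-t)>\frac\gamma\theta.$$
From the last $\lceil d/2\rceil$ columns, select $m$ disjoint groups of size $N=\lfloor d/(4m)\rfloor$ and a further block $B$ of $2m$ columns. Start with $y_0=y$. For $k=1,\dots,m$, let $b_k$ be the column in group $k$ having the largest inner product with $y_{k-1}$, and put
$$y_k=y_{k-1}-t\mu\|y_{k-1}\|_2\,b_k.$$
By rotation invariance, the ratios $\varrho_k=\|y_k\|_2^2/\|y_{k-1}\|_2^2$ are i.i.d. copies of
$$\varrho=1-2t\mu\xi+t^2\mu^2\big(\xi^2+\chi_{m-1}^2/m\big),$$
where $\xi$ is the maximum of $N$ independent $\mathcal N(0,1/m)$ variables. Since $\log N\sim\lambda\to\infty$, we have $\mE\xi\sim\mu$ and $\mE\xi^4=O(\mu^4)$. Thus
$$1-\mE\varrho\sim t(2-t)\mu^2,\qquad\mE(\varrho-1)^2=O(\mu^4).$$
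Let $X=\varrho^{q/2}$. By concavity and the inequality $|X-1|\leq|\varrho-1|$,
$$1-\mE X\geq\frac q2(1-\mE\varrho),\qquad1-\mE X^2\geq q(1-\mE\varrho),\qquad\Var X=O(\mu^4).$$

Extend $(\varrho_k)$ to an infinite i.i.d. sequence, and let $\Sigma=\sum_{k\geq0}(\varrho_1\cdots\varrho_k)^{q/2}$. The series converges in mean square because $\mE X^2<1$. Moreover, $\Sigma$ has the law of $1+X\Sigma'$, where $\Sigma'$ is a copy of $\Sigma$ independent of $X$. Consequently,
$$\mE\Sigma=\frac1{1-\mE X},\qquad\frac{\Var\Sigma}{(\mE\Sigma)^2}=\frac{\Var X}{1-\mE X^2}=O(\mu^2).$$
By Chebyshev's inequality, with probability tending to one the coefficients of $b_1,\dots,b_m$ in $y-y_m$ satisfy
\begin{equation}\label{cost}
\sum_{k=1}^m\big(t\mu\|y_{k-1}\|_2\big)^q\leq(t\mu)^q\,\Sigma\leq\frac{1+o(1)}{\gamma_t\,\mu^{2-q}}.
\end{equation}

It remains to represent $y_m$. Since $m\mu^2=2\lambda$, eventually $\mE\|y_m\|_2^2=(\mE\varrho)^m\leq e^{-t\lambda}$. By (\ref{DS}), $s_{\min}(B)\geq1/4$ with probability tending to one. In that case $y_m=Bg'$ for some $g'$ with
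$$\|g'\|_q^q\leq(2m)^{1-q/2}\big(4\|y_m\|_2\big)^q=\mu^{q-2}(4\lambda)^{1-q/2}\big(4\|y_m\|_2\big)^q.$$
The right side is $o(\mu^{q-2})$ in probability. Combining $g'$ with the coefficients in (\ref{cost}) gives the required vector $g$.
\end{proof}

\section{Numerical values and discussion}
The table lists the two constants for tight frames, obtained from (\ref{consts}) and (\ref{alpha}) and rounded to two decimals.

\begin{center}
\begin{tabular}{lccccc}
\toprule
$q$&$0.25$&$0.5$&$0.75$&$0.9$&$1$\\
\midrule
$\alpha_0(q,1)$ (one signal)&$0.19$&$0.35$&$0.61$&$1.02$&$2.00$\\
$\alpha(q,1)$ (all signals)&$0.43$&$0.97$&$1.91$&$3.16$&$5.44$\\
\bottomrule
\end{tabular}
\end{center}

Thus passing from $q=1$ to $q=1/2$ divides the asymptotic number of measurements by more than five. For comparison, at $q=1/2$ and $\kappa=1$ the coefficient of $s\log(d/s)$ in \cite[Section 2.3]{LL16} exceeds $240$.

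We close with the limits of these results. The constants $\alpha$ and $\alpha_0$ are optimal among guarantees that depend on the frame only through $d$ and $\kappa$. A particular frame or a particular signal may need fewer measurements. The numerical factors in the lower order terms of (\ref{m1}) and (\ref{m2}) have not been optimized, so earlier bounds can be smaller when $q\log(d/s)$ is moderate. We have not determined the threshold when $s/d$ tends to a positive limit. Finally, for $q<1$ our results concern global minimizers, as do those of \cite{CS08,LL16}. We do not know whether an efficient algorithm reaches the same thresholds.

\begin{thebibliography}{99}
\small
\bibitem{ACP12} A. Aldroubi, X. Chen and A. M. Powell, \emph{Perturbations of measurement matrices and dictionaries in compressed sensing}, Appl. Comput. Harmon. Anal., \textbf{33} (2012), 282-291.
\bibitem{CM14} J. Cahill and D. G. Mixon, \emph{Robust width: A characterization of uniformly stable and robust compressed sensing}, arXiv preprint, 2014.
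\bibitem{CENR11} E. J. Cand\`es, Y. C. Eldar, D. Needell and P. Randall, \emph{Compressed sensing with coherent and redundant dictionaries}, Appl. Comput. Harmon. Anal., \textbf{31} (2011), 59-73.
\bibitem{CS08} R. Chartrand and V. Staneva, \emph{Restricted isometry properties and nonconvex compressive sensing}, Inverse Probl., \textbf{24} (2008), 035020.
\bibitem{DS01} K. R. Davidson and S. J. Szarek, \emph{Local operator theory, random matrices and Banach spaces}, in Handbook of the Geometry of Banach Spaces, Vol. I, North-Holland, 2001, 317-366.
\bibitem{D85} B. Derrida, \emph{A generalization of the random energy model which includes correlations between energies}, J. Physique Lett., \textbf{46} (1985), 401-407.
\bibitem{DT09} D. L. Donoho and J. Tanner, \emph{Counting faces of randomly projected polytopes when the projection radically lowers dimension}, J. Amer. Math. Soc., \textbf{22} (2009), 1-53.
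\bibitem{F14} S. Foucart, \emph{Stability and robustness of $\ell_1$-minimizations with Weibull matrices and redundant dictionaries}, Linear Algebra Appl., \textbf{441} (2014), 4-21.
\bibitem{FPRU10} S. Foucart, A. Pajor, H. Rauhut and T. Ullrich, \emph{The Gelfand widths of $\ell_p$-balls for $0<p\leq1$}, J. Complexity, \textbf{26} (2010), 629-640.
\bibitem{Fr90} A. M. Frieze, \emph{On the independence number of random graphs}, Discrete Math., \textbf{81} (1990), 171-175.
\bibitem{GKM21} M. Genzel, G. Kutyniok and M. M\"arz, \emph{$\ell^1$-analysis minimization and generalized (co-)sparsity: When does recovery succeed?}, arXiv:1710.04952.
\bibitem{KR15} M. Kabanava and H. Rauhut, \emph{Analysis $\ell_1$-recovery with frames and Gaussian measurements}, Acta Appl. Math., \textbf{140} (2015), 173-195; arXiv:1306.1356.
\bibitem{LL16} J. Lin and S. Li, \emph{Restricted $q$-isometry properties adapted to frames for nonconvex $l_q$-analysis}, arXiv:1602.06399.
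\bibitem{S13a} M. Stojnic, \emph{Under-determined linear systems and $\ell_q$-optimization thresholds}, arXiv:1306.3774.
\bibitem{S13b} M. Stojnic, \emph{Lifting $\ell_q$-optimization thresholds}, arXiv:1306.3976.
\bibitem{VJT14} R. Venkataramanan, A. Joseph and S. Tatikonda, \emph{Lossy compression via sparse linear regression: Performance under minimum-distance encoding}, arXiv:1202.0840.
\bibitem{VST14} R. Venkataramanan, T. Sarkar and S. Tatikonda, \emph{Lossy compression via sparse linear regression: Computationally efficient encoding and decoding}, arXiv:1212.1707.
\bibitem{WXT11} M. Wang, W. Xu and A. Tang, \emph{On the performance of sparse recovery via $\ell_p$-minimization $(0\leq p\leq1)$}, arXiv:1011.5936.
\bibitem{ZQZ15} S. Zhang, H. Qian and Z. Zhang, \emph{A nonconvex approach for structured sparse learning}, arXiv:1503.02164.
\end{thebibliography}
\end{document}
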